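\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gq}{G(\mathbb{F}_q)}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the decomposition formulas for Steinberg tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kildetoft's formulas for the summands of the tensor product of a Steinberg module and a costandard module, over a semisimple group $G$, over a Frobenius kernel and over a finite Chevalley group. The formulas are reduced to one evaluation of a bilinear form on restricted simple modules. No filtrations of induced modules and no computations of $\operatorname{Ext}$-groups are needed.

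The reciprocity between tilting modules and simple modules, and its equivalence with Donkin's tilting conjecture, follow in a few lines and under fewer hypotheses.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected semisimple algebraic group in characteristic $p>0$, let $q=p^r$, and let $\St$ be the $r$'th Steinberg module. For a costandard module $\nabla(\lambda)$, the product $\St\otimes\nabla(\lambda)$ is injective over the Frobenius kernel $G_r$ and over the finite group $\Gq$. It is a tilting module for $G$ when $\lambda$ is not too large. The main result of Kildetoft \cite{Kil16} expresses its indecomposable summands, over each of the three groups, through character data for $G$.

The result is proved there with any tilting module $P=T((q-1)\rho+\mu)$ in place of $\St$. Write $\lb\cdot,\cdot\rb$ for the form in which the Weyl characters are orthonormal. For $p\geq 2h-2$ and $\lambda+\mu$ in a certain set $\Gamma_r$, the module $P\otimes\nabla(\lambda)$ is tilting and is determined by its socle, whose non-zero multiplicities are
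\[ \dim\Hom_G(L(\nu),P\otimes\nabla(\lambda))=[P\otimes L(\nu^*):\nabla(\lambda^*)]_\nabla . \]
For every $p$ and every finite dimensional $G$-module $M$ one has
\begin{align*}
\dim\Hom_{G_r}(P,M)&=\sum_{\eta\in X_+}\dim\nabla(\eta)\,\lb P\otimes\nabla(\eta)^{(r)},M\rb,\\
\dim\Hom_{\Gq}(P,M)&=\sum_{\eta\in X_+}\lb P\otimes\nabla(\eta)^{(r)},M\otimes\nabla(\eta)\rb .
\end{align*}
We prove all three statements in this generality, together with the reciprocity results of \cite{Kil16}.

In \cite{Kil16} the last two formulas are first established for costandard $M$. This takes the filtrations in \cite{BNPPSS} of modules induced from $G_r$ and $\Gq$ to $G$, and an $\operatorname{Ext}$-vanishing result based on \cite{And01}. The first formula rests on a good filtration theorem from \cite{KN15}, and the reciprocity has a further series of inductions. The recent proof by Bendel, Nakano and Pillen \cite[Proposition 3.1.1]{BNP26} of the case $P=\St$ for $\Gq$ also goes through the filtration of the induced module.

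Here we reduce to $P=\St$ at the outset and test on simple modules, where the inequality in Lemma \ref{base} leaves a single term. This gives an adjunction formula (Theorem \ref{adj}), from which the socle multiplicities, the reciprocity and the formula for $G_r$ are read off. For $\Gq$ we add one interchange of summations. The good filtration theorem is proved along the way by splitting short exact sequences. As a by-product, the socle formula no longer needs $p\geq 2h-2$ or the assumption that the multiplicity is non-zero, and the reciprocity no longer needs a good filtration hypothesis.

Several ingredients are older. The form goes back to Donkin \cite{Don93}. For $P=\St$ and $r=1$, the adjunction formula is \cite[Proposition 4.3]{And17}, and \cite[Lemma 2.6]{Jan81} is a related identity for projective $G_rT$-modules. For $P=\St$, the formula for $\Gq$ is due to Chastkofsky \cite[Lemma 8]{Cha81} and Jantzen \cite[Satz 1.5]{Jan81}. Induction by removing Frobenius twists belongs to that classical character-theoretic treatment (see also \cite{Hum06}), and we claim no novelty for it. The weight estimate in Lemma \ref{small} and the test modules used after it are modelled on \cite{KN15} and \cite[\S\S 3.3, 4.2]{BNPS18}. Splitting maps by tensoring with a Steinberg module is familiar from \cite{BEO23}.

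\section{Notation and Preliminaries}

\subsection{List of notation}

All $G$-modules are rational and finite dimensional. Unexplained terms are as in \cite{Jan03}.
\begin{itemize}
\item $G$ is semisimple, connected and simply connected over an algebraically closed field $k$ of characteristic $p$, and is split over $\mathbb{F}_p$. We fix $q=p^r$ with $r\geq1$.
\item $X\supseteq X_+\supseteq X_r$ are the weights, the dominant weights and the $q$-restricted weights. An expression $\nu=\nu_0+q\nu_1$ for $\nu\in X_+$ always has $\nu_0\in X_r$ and $\nu_1\in X_+$.
\item $W$ is the Weyl group, $w_0$ its longest element, and $\rho$ the half-sum of the positive roots. We put $\lambda^*=-w_0\lambda$, and $\wh\lambda=2(q-1)\rho-\lambda^*$ for $\lambda\in X_r$.
\item $\alpha_0$ is the highest short root and $h=\langle\rho,\alpha_0^\vee\rangle+1$. If the root system is reducible, conditions involving $\alpha_0$ or $h$ are imposed on each component.
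\item $\Gamma_i=\{\lambda\in X_+\mid\langle\lambda,\alpha_0^\vee\rangle<p^i(p-h+1)\}$ for $i\geq0$.
\item $L(\lambda)$, $\nabla(\lambda)$, $\Delta(\lambda)$ and $T(\lambda)$ are the simple, costandard, Weyl and indecomposable tilting modules of highest weight $\lambda$.
\item $\St=L((q-1)\rho)=\nabla((q-1)\rho)=T((q-1)\rho)$.
\item $[M]\in\mathbb{Z}[X]^W$ is the character of $M$, and $M^{(r)}$ is its $r$'th Frobenius twist. Note that $M^{(r)}\cong M$ over $\Gq$.
\item $Q_r(\nu)$ and $P_r(\nu)$ are the injective hulls of $L(\nu)$, $\nu\in X_r$, over $G_r$ and $\Gq$.
\item $\cP$ is the class of tilting modules that are projective over $G_r$.
\item $|\gamma|=\sum_{\alpha>0}\langle\gamma,\alpha^\vee\rangle$ for $\gamma\in X$, and $|M|$ is the maximum of $|\gamma|$ over the weights of a module $M\neq0$.
\end{itemize}

\subsection{Preliminary results}

We quote only the following textbook results.

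\begin{thm}[{\cite{Ste63}, \cite[II.3, II.10.2]{Jan03}, \cite{Hum06}}]\label{steinberg}
We have $L(\nu_0+q\nu_1)\cong L(\nu_0)\otimes L(\nu_1)^{(r)}$. Over both $G_r$ and $\Gq$, the $L(\nu)$ with $\nu\in X_r$ are the distinct simple modules, and the self-dual module $\St$ is projective and injective.
\end{thm}

\begin{thm}[{\cite{Mat90}, \cite{Don93}, \cite[II.3.19, II.4, E.6--E.8]{Jan03}}]\label{tilting}
\leavevmode
\begin{enumerate}
\item Tilting modules are the direct sums of the $T(\lambda)$. They are closed under summands, duals and tensor products. The highest weight of $T(\lambda)$ has multiplicity one, and $T(\lambda)^*\cong T(\lambda^*)$.
\item $T(\lambda)\in\cP$ if and only if $\lambda\in(q-1)\rho+X_+$.
\item $\St\otimes\nabla(\mu)^{(r)}\cong\nabla((q-1)\rho+q\mu)$. Hence $\St\otimes E^{(r)}$ is tilting if $E$ is.
\item If $M$ has a good filtration, the multiplicity $[M:\nabla(\lambda)]_\nabla$ equals $\dim\Hom_G(\Delta(\lambda),M)$.
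\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Don93}, \cite[E.9]{Jan03}}]\label{donkin}
Let $\lambda\in X_r$ and suppose that $T(\wh\lambda)$ is indecomposable over $G_r$. Then it restricts to $Q_r(\lambda)$, its $G_r$-socle and $G_r$-head are isomorphic to $L(\lambda)$ as $G$-modules, and $T(\wh\lambda+q\sigma)\cong T(\wh\lambda)\otimes T(\sigma)^{(r)}$ for all $\sigma\in X_+$. The hypothesis holds whenever $p\geq2h-2$.
\end{thm}

Donkin's tilting conjecture asserts this hypothesis for all $\lambda\in X_r$. It is now known for $p\geq2h-4$ \cite{BNPS22}, and it fails in general \cite{BNPS20}.

\begin{thm}[{\cite[II.5.6, II.6.13, II.6.17]{Jan03}}]\label{linkage}
If $L(\sigma)$ is a composition factor of $\nabla(\gamma)$, then $\sigma$ is strongly linked to $\gamma$. For $\eta\in\Gamma_0$ we have $L(\eta)=\nabla(\eta)=T(\eta)$, and a module having only such composition factors is semisimple.
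\end{thm}

\subsection{A bilinear form}

Let $\lb\cdot,\cdot\rb$ be the symmetric bilinear form on $\mathbb{Z}[X]^W$ with orthonormal basis $[\nabla(\lambda)]$, $\lambda\in X_+$. We write $\lb M,N\rb$ for $\lb[M],[N]\rb$. Put $D=\sum_{w\in W}\det(w)e(w\rho)$, and let $*$ send $e(\gamma)$ to $e(-\gamma)$. By Weyl's character formula, $|W|\lb f,g\rb$ is the coefficient of $e(0)$ in $fD(gD)^*$. Therefore
\[ \lb M\otimes E,N\rb=\lb M,E^*\otimes N\rb , \]
which we use freely. In particular, this is the form of \cite[\S5.1]{Kil16}.

The linear function $|\cdot|$ is positive on positive roots and on non-zero dominant weights, and only finitely many dominant weights satisfy a given bound on it. Among the $\xi$ with $\lb\nabla(\xi),M\rb\neq0$, one with $|\xi|$ maximal is a weight of $M$. So
\begin{equation}\label{height}
\lb\nabla(\xi),M\rb\neq0\quad\Longrightarrow\quad|\xi|\leq|M|.
\end{equation}

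\section{Reduction to the Steinberg module}

\subsection{Two lemmas}

The first lemma lets us replace a module in $\cP$ by $\St$. The second is the computation to which the character formulas will be reduced.

\begin{lm}\label{reduce}
For each $P\in\cP$ there are tilting modules $A$ and $B$ such that $P\oplus(\St\otimes A)\cong\St\otimes B$.
\end{lm}

\begin{proof}
We may take $P=T((q-1)\rho+\lambda)$ and use induction on $|\lambda|$. The module $\St\otimes T(\lambda)$ lies in $\cP$, so it is $P\oplus P'$, where $P'$ is a sum of modules $T((q-1)\rho+\lambda')$ with $\lambda'<\lambda$ dominant. By induction $P'\oplus(\St\otimes A')\cong\St\otimes B'$. Take $A=B'$ and $B=T(\lambda)\oplus A'$.
\end{proof}

\begin{lm}\label{base}
Let $\nu\in X_r$, $\mu\in X_+$ and $\eta\in\{0,\mu\}$. Then
\[ \lb\St\otimes\nabla(\mu)^{(r)},L(\nu)\otimes\nabla(\eta)\rb=\delta_{\nu,(q-1)\rho}\,\delta_{\mu,0}. \]
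\end{lm}

\begin{proof}
The first argument is $\nabla((q-1)\rho+q\mu)$. If the left side is non-zero, then \eqref{height} gives $|(q-1)\rho+q\mu|\leq|\nu|+|\mu|$, that is,
\[ |(q-1)\rho-\nu|+(q-1)|\mu|\leq0. \]
Both $(q-1)\rho-\nu$ and $\mu$ are dominant, so both vanish. In that case the left side is $\lb\St,\St\rb=1$.
\end{proof}

\subsection{An adjunction formula}

Since $G_r$ acts trivially on $\Hom_{G_r}(P,M)$, there is a $G$-module $H(P,M)$ with $H(P,M)^{(r)}=\Hom_{G_r}(P,M)$. For $P\in\cP$ it is exact in $M$. The definition gives natural isomorphisms
\begin{gather}
H(P\otimes E,M)\cong H(P,E^*\otimes M),\qquad H(P,M\otimes E^{(r)})\cong H(P,M)\otimes E,\label{Htensor}\\
\Hom_G(P\otimes E^{(r)},M)\cong\Hom_G(E,H(P,M)).\label{Hadj}
\end{gather}
By Theorem \ref{steinberg},
\begin{equation}\label{Hsimple}
H(\St,L(\nu_0+q\nu_1))\cong\begin{cases}L(\nu_1)&\text{if }\nu_0=(q-1)\rho,\\0&\text{otherwise.}\end{cases}
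\end{equation}
The adjunction \eqref{Hadj} has the following counterpart for characters.

\begin{thm}\label{adj}
For $P\in\cP$ and all $G$-modules $E$ and $M$,
\[ \lb P\otimes E^{(r)},M\rb=\lb E,H(P,M)\rb. \]
\end{thm}

\begin{proof}
Both sides are additive on direct sums in $P$, and neither changes when the pair $(\St\otimes A,M)$ is replaced by $(\St,A^*\otimes M)$. So by Lemma \ref{reduce} we may assume $P=\St$.

Both sides are additive on exact sequences in $M$, so we may assume $M=L(\nu_0)\otimes L(\nu_1)^{(r)}$. By \eqref{Htensor}, neither side changes when $(E,M)$ is replaced by $(E\otimes L(\nu_1)^*,L(\nu_0))$. Thus we may assume $M=L(\nu)$ with $\nu\in X_r$ and, by linearity in $[E]$, that $E=\nabla(\mu)$. Now both sides equal $\delta_{\nu,(q-1)\rho}\delta_{\mu,0}$, by Lemma \ref{base} and \eqref{Hsimple}.
\end{proof}

\section{Tilting- and socle-numbers}

\subsection{Good filtrations on tensor products}

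Call a module \emph{small} if all its weights $\gamma$ satisfy $\langle\gamma,\alpha_0^\vee\rangle<q(p-h+1)$. Since $\alpha_0$ is dominant and $\alpha_0^*=\alpha_0$, this means that the highest weights of its composition factors lie in $\Gamma_r$, and duals of small modules are small.

\begin{lm}\label{small}
Let $M$ be small, and let $E$ be $L(\sigma)$ or $T(\sigma)$ with $\sigma\in X_r$. Then $H(\St,E\otimes M)$ is a direct sum of modules $L(\eta)=\nabla(\eta)$ with $\eta\in\Gamma_0$.
\end{lm}

\begin{proof}
If $L(\eta)$ is a composition factor, then $(q-1)\rho+q\eta$ is a weight of $E\otimes M$ by exactness and \eqref{Hsimple}. Hence
\[ \langle(q-1)\rho-\sigma,\alpha_0^\vee\rangle+q\langle\eta,\alpha_0^\vee\rangle<q(p-h+1). \]
The first term is non-negative, so $\eta\in\Gamma_0$. Apply Theorem \ref{linkage}.
\end{proof}

The next result is \cite[Theorem 4.3.2]{KN15} in the form needed here. It is quoted in \cite{Kil16}; we include a direct proof.

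\begin{prop}\label{good}
If $P\in\cP$ and $M$ is small, then $P\otimes M\in\cP$.
\end{prop}

\begin{proof}
First we show that $\Hom_G(Q,-)$ is exact on small modules for each $Q\in\cP$. By highest weights, $T((q-1)\rho+\sigma_0+q\sigma_1)$ is a summand of the tilting module $\St\otimes T(\sigma_1)^{(r)}\otimes T(\sigma_0)$, so we may take $Q$ to be the latter. Then
\[ \Hom_G(Q,-)\cong\Hom_G\bigl(T(\sigma_1),H(\St,T(\sigma_0^*)\otimes-)\bigr). \]
By Lemma \ref{small}, the inner functor takes short exact sequences of small modules to split ones. This gives the exactness.

Let $\cC$ be the class of small modules $M$ with $\St\otimes M$ tilting. It is closed under duals. We claim that if two terms of an exact sequence $0\to M'\to M\to M''\to0$ of small modules lie in $\cC$, then so does the third. Dualizing if necessary, assume $M''\in\cC$. Then $Q=\St\otimes\St\otimes M''$ lies in $\cP$, so
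\[ \Hom_G(\St\otimes M'',\St\otimes-)\cong\Hom_G(Q,-) \]
is exact on the sequence. Hence the identity of $\St\otimes M''$ lifts to $\St\otimes M$. Thus $\St\otimes M\cong(\St\otimes M')\oplus(\St\otimes M'')$, and the claim follows.

For $\lambda\in\Gamma_r$ the module $T(\lambda)$ lies in $\cC$. It has $L(\lambda)$ once as a composition factor, and its other factors have lower highest weights. By the claim and induction on $|\lambda|$, the class $\cC$ contains $L(\lambda)$, and so it contains every small module. Finally, $P\otimes M$ is a summand of $\St\otimes M\otimes B$ with $B$ tilting, by Lemma \ref{reduce}.
\end{proof}

\subsection{The decomposition over $G$}

Fix $\lambda,\mu\in X_+$. For $\nu=\nu_0+q\nu_1\in X_+$ put
\[ P=T((q-1)\rho+\mu),\qquad N=P\otimes\nabla(\lambda),\qquad s(\nu)=\dim\Hom_G(L(\nu),N). \]

\begin{thm}\label{mainG}
Assume that $\lambda+\mu\in\Gamma_r$.
\begin{enumerate}
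\item For all $\nu\in X_+$ we have $s(\nu)=\lb L(\nu_0)\otimes\nabla(\nu_1)^{(r)},N\rb$, and this is zero unless $\nu_1\in\Gamma_0$.
\item If Donkin's tilting conjecture holds for $G_r$, in particular if $p\geq2h-2$, then
\[ N\cong\bigoplus_{\nu_0\in X_r,\ \nu_1\in\Gamma_0}T(\wh{\nu_0}+q\nu_1)^{\oplus s(\nu_0+q\nu_1)}. \]
\end{enumerate}
\end{thm}

\begin{proof}
1. Put $V=H(P^*,L(\nu_0^*)\otimes\nabla(\lambda))$. By \eqref{Hadj} we have $s(\nu)=\dim\Hom_G(L(\nu_1),V)$. As $P^*$ is a summand of $\St\otimes T(\mu)^*$, the module $V$ is a summand of $H(\St,L(\nu_0^*)\otimes T(\mu)\otimes\nabla(\lambda))$. Since $T(\mu)\otimes\nabla(\lambda)$ is small, Lemma \ref{small} shows that $V$ is a direct sum of modules $L(\eta)=\nabla(\eta)$ with $\eta\in\Gamma_0$. Therefore $s(\nu)=\lb\nabla(\nu_1),V\rb$, and both sides vanish if $\nu_1\notin\Gamma_0$. By Theorem \ref{adj},
\[ s(\nu)=\lb P^*\otimes\nabla(\nu_1)^{(r)},L(\nu_0^*)\otimes\nabla(\lambda)\rb=\lb L(\nu_0)\otimes\nabla(\nu_1)^{(r)},N\rb. \]

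2. By Proposition \ref{good}, $N$ is a sum of modules $T((q-1)\rho+\sigma)$ with $\sigma\in X_+$. Here $\sigma\leq\lambda+\mu$, so $\sigma\in\Gamma_r$ and $\sigma_1\in\Gamma_0$. Thus $(q-1)\rho+\sigma=\wh{\nu_0}+q\nu_1$ for unique $\nu_0\in X_r$ and $\nu_1\in\Gamma_0$. By Theorems \ref{donkin} and \ref{linkage}, the summand is $T(\wh{\nu_0})\otimes L(\nu_1)^{(r)}$. Its $G_r$-socle, which contains its $G$-socle, is the simple $G$-module $L(\nu_0+q\nu_1)$. So its multiplicity in $N$ is $s(\nu_0+q\nu_1)$.
\end{proof}

Part 2 is \cite[Corollary 4.1.4]{Kil16}. Theorems 4.3.2 and 4.3.4 of that paper are phrased in terms of good filtrations, as follows.

\begin{cor}
Suppose either that $p\geq2h-2$, $\lambda+\mu\in\Gamma_r$ and $s(\nu)\neq0$, or that $\nu\in\Gamma_r$. Then $P\otimes L(\nu^*)$ is tilting and
\[ s(\nu)=[P\otimes L(\nu^*):\nabla(\lambda^*)]_\nabla. \]
If $\mu=0$, then $P\otimes L(\nu^*)\cong\nabla((q-1)\rho+q\nu_1^*)\otimes L(\nu_0^*)$. If $\mu\in X_r$ and $p\geq2h-2$, then $P\otimes L(\nu^*)\cong T((q-1)\rho+\mu+q\nu_1^*)\otimes L(\nu_0^*)$.
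\end{cor}

\begin{proof}
In both cases $\nu_0\in\Gamma_r$ and $\nu_1\in\Gamma_0$; in the first case this follows from $X_r\subseteq\Gamma_r$ and Theorem \ref{mainG}. So $L(\nu_1^*)=\nabla(\nu_1^*)=T(\nu_1^*)$, and $P\otimes L(\nu_1^*)^{(r)}$ lies in $\cP$ as a summand of $\St\otimes T(\nu_1^*)^{(r)}\otimes T(\mu)$. Tensoring with the small module $L(\nu_0^*)$ shows that $P\otimes L(\nu^*)$ is tilting. Now apply Theorem \ref{tilting}(4) to $s(\nu)=\dim\Hom_G(\Delta(\lambda^*),P\otimes L(\nu^*))$. The two isomorphisms come from Theorems \ref{tilting}(3) and \ref{donkin}.
\end{proof}

\section{Reciprocity between tilting modules and simple modules}

\subsection{Reciprocity}

The following contains \cite[Corollary 5.3.1]{Kil16}, without the assumption made there that certain modules $\St\otimes L(\nu)$ have good filtrations. For $p\geq2h-2$ the reciprocity goes back to \cite[Satz 5.9]{Jan80}.

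\begin{thm}\label{recip}
Let $\lambda\in X_r$ and $\sigma,\mu\in X_+$, and assume that $T(\wh\lambda)$ is indecomposable over $G_r$. Then
\[ [T(\wh\lambda+q\sigma):\nabla(\mu)]_\nabla=\sum_{\gamma\in X_+}[\nabla(\mu):L(\lambda+q\gamma)]_G\,\lb T(\sigma),L(\gamma)\rb. \]
Assume also that $\nabla(\sigma)$ is simple and that, for each composition factor $L(\lambda+q\gamma)$ of $\nabla(\mu)$, either $\nabla(\gamma)$ is simple or $\sigma$ is not strongly linked to $\gamma$. Then
\[ [T(\wh\lambda+q\sigma):\nabla(\mu)]_\nabla=[\nabla(\mu):L(\lambda+q\sigma)]_G. \]
\end{thm}

\begin{proof}
For $\nu\in X_r$, the module $H(T(\wh\lambda),L(\nu))$ has dimension $\delta_{\lambda,\nu}$, so $G$ acts trivially on it. Theorems \ref{donkin} and \ref{adj}, with \eqref{Htensor}, give
\[ \lb T(\wh\lambda+q\sigma),L(\nu+q\gamma)\rb=\delta_{\lambda,\nu}\lb T(\sigma),L(\gamma)\rb. \]
Summing over the composition factors of $\nabla(\mu)$ proves the first formula.

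If $\nabla(\sigma)$ is simple, then $T(\sigma)=\nabla(\sigma)$. By Theorem \ref{linkage} and induction, $[L(\gamma)]$ is a combination of characters $[\nabla(\xi)]$ with $\xi$ strongly linked to $\gamma$. So either alternative for $\gamma$ gives $\lb\nabla(\sigma),L(\gamma)\rb=\delta_{\sigma,\gamma}$.
\end{proof}

\subsection{Relation to Donkin's tilting conjecture}

Taking all $\lambda\in X_r$ in the next result gives \cite[Corollary 6.3.2]{Kil16}.

\begin{cor}
Let $\lambda\in X_r$. Then $T(\wh\lambda)$ is indecomposable over $G_r$ if and only if $\lb T(\wh\lambda),L(\nu)\otimes\Delta(\mu)^{(r)}\rb=\delta_{\nu,\lambda}\delta_{\mu,0}$ for all $\nu\in X_r$ and $\mu\in X_+$.
\end{cor}

\begin{proof}
By Theorem \ref{adj} the left side is $\lb\nabla(\mu^*),H(T(\wh\lambda),L(\nu))\rb$. So the condition says that $\dim\Hom_{G_r}(T(\wh\lambda),L(\nu))=\delta_{\nu,\lambda}$ for all $\nu\in X_r$, that is, that the $G_r$-head of $T(\wh\lambda)$ is $L(\lambda)$. This implies indecomposability, and the converse is Theorem \ref{donkin}.
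\end{proof}

\section{Restriction to a Frobenius kernel}

\subsection{Dimensions and decomposition for $G_r$}

We obtain \cite[Theorem 6.2.2 and Proposition 6.4.1]{Kil16}.

\begin{thm}\label{mainGr}
For $P\in\cP$ and any $G$-module $M$,
\[ \dim\Hom_{G_r}(P,M)=\sum_{\mu\in X_+}\dim\nabla(\mu)\,\lb P\otimes\nabla(\mu)^{(r)},M\rb. \]
In particular, for $\lambda\in X_+$ and $\nu\in X_r$, the multiplicity of $Q_r(\nu)$ as a summand of $\St\otimes\nabla(\lambda)$ is
\[ \sum_{\mu\in X_+}\dim\nabla(\mu)\,\lb\nabla((q-1)\rho+q\mu),L(\nu^*)\otimes\nabla(\lambda)\rb. \]
\end{thm}

\begin{proof}
By Theorem \ref{adj}, $\lb P\otimes\nabla(\mu)^{(r)},M\rb$ is the coefficient of $[\nabla(\mu)]$ in $[H(P,M)]$. Now take dimensions. Since $\St\otimes\nabla(\lambda)$ is injective, the multiplicity of $Q_r(\nu)$ is
\[ \dim\Hom_{G_r}(L(\nu),\St\otimes\nabla(\lambda))=\dim\Hom_{G_r}(\St,L(\nu^*)\otimes\nabla(\lambda)).\qedhere \]
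\end{proof}

\section{Restriction to a finite Chevalley group}

\subsection{Removing a Frobenius twist}

For a $G$-module $M$ put
\[ \tau(M)=\sum_{\mu\in X_+}\lb\St\otimes\nabla(\mu)^{(r)},M\otimes\nabla(\mu)\rb. \]

\begin{lm}\label{untwist}
This sum is finite, and $\tau(M\otimes E^{(r)})=\tau(M\otimes E)$ for all $G$-modules $M$ and $E$.
\end{lm}

\begin{proof}
Consider
\[ \sum_{\eta,\mu\in X_+}\lb E\otimes\nabla(\eta),\nabla(\mu)\rb\,\lb\St\otimes\nabla(\eta)^{(r)},M\otimes\nabla(\mu)\rb. \]
By \eqref{height}, a non-zero term has $|\mu|\leq|E|+|\eta|$ and $q|\eta|\leq|M|+|\mu|$. These inequalities bound $|\eta|$ and $|\mu|$, so there are finitely many such terms. The case $E=k$ shows that the sum defining $\tau(M)$ is finite.

Summing first over $\mu$ gives $\tau(M\otimes E)$. The first factor is also $\lb\nabla(\eta),E^*\otimes\nabla(\mu)\rb$, so summing first over $\eta$ gives
\[ \sum_{\mu\in X_+}\lb\St\otimes(E^*\otimes\nabla(\mu))^{(r)},M\otimes\nabla(\mu)\rb=\tau(M\otimes E^{(r)}).\qedhere \]
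\end{proof}

\subsection{Dimensions and decomposition for $\Gq$}

We finish with \cite[Theorem 7.2.2 and Corollary 7.3.1]{Kil16}.

\begin{thm}\label{mainGq}
For $P\in\cP$ and any $G$-module $M$,
\[ \dim\Hom_{\Gq}(P,M)=\sum_{\mu\in X_+}\lb P\otimes\nabla(\mu)^{(r)},M\otimes\nabla(\mu)\rb. \]
In particular, for $\lambda\in X_+$ and $\nu\in X_r$, the multiplicity of $P_r(\nu)$ as a summand of $\St\otimes\nabla(\lambda)$ is
\[ \sum_{\mu\in X_+}\lb\nabla((q-1)\rho+q\mu),L(\nu^*)\otimes\nabla(\lambda)\otimes\nabla(\mu)\rb. \]
\end{thm}

\begin{proof}
With $A$ and $B$ as in Lemma \ref{reduce}, the right side is the finite sum $\tau(B^*\otimes M)-\tau(A^*\otimes M)$, and the left side is the corresponding difference for $\dim\Hom_{\Gq}(\St,-)$. So it suffices to prove $\dim\Hom_{\Gq}(\St,M)=\tau(M)$, which we do by induction on $|M|$.

Both sides are additive on exact sequences, so let $M=L(\nu_0)\otimes L(\nu_1)^{(r)}$ be simple. If $\nu_1\neq0$, replace $M$ by $L(\nu_0)\otimes L(\nu_1)$. This lowers $|M|$ and changes neither the $\Gq$-module nor, by Lemma \ref{untwist}, the value of $\tau$. If $\nu_1=0$, both sides equal $\delta_{\nu_0,(q-1)\rho}$, by Theorem \ref{steinberg} and Lemma \ref{base}.

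The multiplicity of $P_r(\nu)$ is $\dim\Hom_{\Gq}(\St,L(\nu^*)\otimes\nabla(\lambda))$, as in the proof of Theorem \ref{mainGr}.
\end{proof}

Replacing $\mu$ by $\mu^*$ turns the sum into $\sum_\mu\lb P^*\otimes\nabla(\mu)^{(r)}\otimes M,\nabla(\mu)\rb$, the other expression given in \cite[Theorem 7.2.2]{Kil16}.

\end{document}
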